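# Hyperelliptic curves with prescribed 2-class group over every finite field of odd order

Claude

*Autonomous unpublished manuscript*

Math. Subj. Class.: 11R29, 11R58, 14H40

## Introduction

By Gauss's theory of genera, the 2-class group of an imaginary quadratic field has one cyclic factor fewer than the discriminant has prime divisors. The theory says nothing about the orders of these factors, and one may ask whether every finite abelian 2-group occurs. Rédei's methods [12] reach the 8-rank. Dominguez, Miller and Wong [4] realized all cyclic 2-groups. Smith [15] found the distribution of the subgroup of squares, but for typical discriminants, whose number of prime factors tends to infinity. The difficulty is that a prescribed group fixes the number of primes, however large its exponent. As far as we know, the question is open over **Q**. It has been settled when the degree of the field is left free (Yahagi [18]).

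Artin [1] carried genus theory over to quadratic extensions of $K=\mathbf F_q(T)$, for $q$ odd. There the question asks which groups are Sylow 2-subgroups of hyperelliptic Jacobians over $\mathbf F_q$. Cornelissen [3] studied the discriminants $eP$, with $e$ a non-square constant and $P$ a prime. He showed that divisibility of the class number by 2 and by 4 depends only on $\deg P$. For $q$ large in terms of $\deg P$, and under a coprimality condition, he showed that divisibility by 8 does not. The homology of Hurwitz spaces also gives information about covers with few ramified primes (Ellenberg and Shusterman [5]), but again $q$ has to be large in terms of the group.

We solve the problem for every odd $q$. For a squarefree polynomial $D$, let $\mathcal C(D)$ be the 2-primary part of the ideal class group of $\mathbf F_q[T,\sqrt D]$. A prime is a monic irreducible polynomial.

**Theorem 1.** *Let $q$ be any odd prime power and $G$ a finite abelian 2-group of rank $t\ge1$. There are infinitely many $D=TP_1\cdots P_t$, with $P_1,\dots,P_t$ distinct primes of even degree, such that $\mathcal C(D)\cong G$. If $G$ has no cyclic direct factor of order 2 or 4, then all $P_i$ can be required to split completely in any given finite Galois extension of $K$.*

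**Theorem 2.** *Let $q$ be any odd prime power, $e\in\mathbf F_q$ a non-square, $\Omega/K$ a finite Galois extension and $r\ge2$. There are infinitely many primes $P$, completely split in $\Omega$, for which $\mathcal C(eP)$ is cyclic of order $2^r$.*

**Corollary 1.** *Let $q$ be odd and $G$ a non-trivial finite abelian 2-group. There are hyperelliptic curves over $\mathbf F_q$ of arbitrarily large genus whose Jacobian $J$ satisfies $J(\mathbf F_q)[2^\infty]\cong G$. The group $G$ is also the 2-class group of infinitely many real quadratic extensions of $K$.*

Following Cohn and Lagarias [2], say that the $2^r$-rank with multiplier $M$ is *governed* if, for all but finitely many $P$, the $2^r$-rank of $\mathcal C(MP)$ is determined by the Frobenius class of $P$ in a fixed finite Galois extension of $K$. Cornelissen asked whether the 8-rank with multiplier $e$ is governed. Stokvis [16] proved that the 8-rank is governed when $M$ has a factor of odd degree, a hypothesis that excludes Cornelissen's case. Over **Q**, Koymans and Milovic [9] showed that a conjecture on short character sums rules out a governing field for the 16-rank.

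**Corollary 2.** *For every odd $q$, the $2^r$-rank with multiplier $e$ is governed if and only if $r\le2$, and the $2^r$-rank with multiplier $T$ is governed if and only if $r\le3$.*

So one cannot prescribe a class group of large exponent by choosing the prime factors of $D$ from Chebotarev classes. We use instead the fact that $K$ contains many copies of itself. A substitution $T\mapsto\varphi(T)$ under which the primes $P_i$ stay prime changes $\mathcal C(D)$ in a way that can be computed exactly. One kind of substitution adjoins a factor $\mathbf Z/4$, and another doubles the order of every cyclic factor. To keep all primes inert through a long chain of substitutions, we choose the chain backwards.

Several ingredients have earlier sources. The use of symmetric monodromy and Chebotarev's theorem to produce prime discriminants comes from [3, §4]. There it is applied to places of degree one, which forces $q$ to be large, whereas we use places of large degree. We control ramification by varying a function by $p$-th powers, a device used by Sawin and Shusterman [14]. The quartic residue computation in (2.2) is classical (cf. Kaplan [8], and [16, §3] for two prime factors). The proof of (2.3) is a Nakayama argument of a kind familiar from Iwasawa theory (cf. Fukuda [7]).

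Section 1 recalls genus theory, and section 2 computes the effect of substitutions. Sections 3 and 4 prove the theorems, each assuming one existence statement. Section 5 supplies the two existence statements, and section 6 deduces the corollaries. The discriminants we obtain are sparse, and we make no claim about densities.

## 1. Notations and genus theory

(1.1) Let $p\ne2$ be the characteristic. We write $(\frac{\cdot}{P})$ and $(\frac{\cdot}{P})_4$ for the quadratic and quartic residue symbols. If $\deg P$ is even, then constants are squares modulo $P$, and $(\frac{P'}{P})=(\frac{P}{P'})$ for every other prime $P'$. If $4\mid\deg P$, then constants are fourth powers modulo $P$.

We use Chebotarev's theorem in the following form: in a finite Galois extension of $K$, every conjugacy class is the Frobenius class of infinitely many primes. Constant field extensions are allowed. See [13] for these facts.

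Put $L=K(\sqrt D)$ and $\mathcal O=\mathbf F_q[T,\sqrt D]$. Class groups are written additively. Two types of discriminant will occur. In both, $L$ has a single infinite place $\infty$. The statements on ranks and characters below are Artin's genus theory ([1, §11]; see also [16, §2]).

(1.2) *Type I:* $D=TP_1\cdots P_t$, with $t\ge0$ and distinct primes $P_i$ of even degree. Then $\infty$ has degree one, and we identify the class group of $\mathcal O$ with $\mathrm{Pic}^0(L)=J(\mathbf F_q)$. The group $\mathcal C(D)$ has rank $t$, and $2\mathcal C(D)$ is the common kernel of the Artin characters $\chi_{P_i}$ of the extensions $L(\sqrt{P_i})/L$. If $\mathfrak p_i$ is the prime above $P_i$ and $\mathfrak a$ is prime to $P_i$, then
$$\chi_{P_i}(\mathfrak a)=\Big(\frac{N\mathfrak a}{P_i}\Big),\qquad \chi_{P_i}(\mathfrak p_i)=\Big(\frac{D/P_i}{P_i}\Big).$$

(1.3) *Type II:* $D=eP_1$, with $P_1$ a prime of even degree. We put $t=1$. Now $\infty$ has degree two, and the class group of $\mathcal O$ is $\mathrm{Pic}(L)/\mathbf Z\infty$. It contains $\mathrm{Pic}^0(L)$ with index two, and $\mathcal C(D)$ is cyclic.

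## 2. Class groups under substitution

(2.1) Let $\varphi\in K$ be such that $K$ is separable of degree $m$ over $K_1=\mathbf F_q(\varphi)$. The *monodromy group* of $\varphi$ is the Galois group of the normal closure of $K/K_1$, viewed in $S_m$. Through $T\mapsto\varphi$, places and extensions of $K$ correspond to those of $K_1$.

We call a prime $P\neq T$ *inert* if the corresponding place of $K_1$ is inert in $K$. We shall always have $\varphi(\infty)\in\{0,\infty\}$. The place above an inert $P$ is then a prime $P^\varphi$, namely the monic numerator of $P(\varphi)$.

Suppose that $P_1,\dots,P_t$ are inert. We consider two shapes of $\varphi$, in which $f$ is a non-constant polynomial.

**(a)** $\varphi=TQf^2/(T+1)^2$, where $f(-1)\ne0$ and $Q=Q_1\cdots Q_k$ is a product of $k\ge0$ distinct primes of even degree. Then $m$ is odd. For $D$ of type I, put $D^\varphi=TQP_1^\varphi\cdots P_t^\varphi$.

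**(b)** $\varphi=f^2/T$, where $f(0)\neq0$ and $\deg f>1$ is odd. Then $m\equiv2\bmod4$. Put $D^\varphi=TP_1^\varphi\cdots P_t^\varphi$ for type I, and $D^\varphi=eP_1^\varphi$ for type II.

The $P_i$ have even degree, so $D(\varphi)$ equals $D^\varphi$ times a square. Hence $L'=K(\sqrt{D^\varphi})$ is an extension of degree $m$ of $K_1(\sqrt{D(\varphi)})\cong L$. Its infinite place $\infty'$ lies over $\infty$ with residue degree one.

Write $\mathcal C=\mathcal C(D)$ and $\mathcal C'=\mathcal C(D^\varphi)$. Conorm and norm of divisors give maps
$$i:\mathcal C\to\mathcal C',\qquad N:\mathcal C'\to\mathcal C,\qquad N\circ i=m.$$
For type I they are taken on $\mathrm{Pic}^0$. For type II they are well defined because the conorm of $\infty$ comes from $K$, and so is equivalent to $m\infty'$.

In shape (a), let $\lambda$ be the leading coefficient of $f$ and let $n=\deg P_j$. Then $(T+1)^{2n}P_j(\varphi)=\lambda^{2n}P_j^\varphi$. Modulo any prime factor of $TQf$ we therefore have
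$$P_j^\varphi\equiv P_j(0)\cdot(\text{a non-zero fourth power}).\tag{2.1.1}$$

**(2.2) Lemma.** *Let $\varphi$ have shape* (a)*. Then $\mathcal C'\cong\mathcal C\oplus\ker N$. Moreover:*

*(i) if $(\frac{T}{Q_j})=-1$ for all $j$ and $(\frac{Q_j}{Q_l})=1$ for all $j\ne l$, then $\ker N\cong(\mathbf Z/2)^k$;*

*(ii) if $k=1$, $4\mid\deg Q$ and $(\frac TQ)_4=-1$, then $\ker N\cong\mathbf Z/4$.*

*Proof.* The splitting holds because $m$ is odd. By (1.2), $\ker N$ has rank $k$.

Let $\mathfrak q_j$ be the prime of $L'$ above $Q_j$. It lies over the ramified prime $\mathfrak t$ of $L$ above $T$. The norm of $\mathfrak q_j-(\deg Q_j)\infty'$ is $(\deg Q_j)(\mathfrak t-\infty)$, which is principal because $\deg Q_j$ is even. So the class of $\mathfrak q_j$ lies in $\ker N$, and it is killed by 2.

In case (i), formula (2.1.1) shows that $\chi_{Q_j}(\mathfrak q_l)=-1$ exactly when $j=l$. The $k$ classes $\mathfrak q_j$ are thus independent modulo $2\mathcal C'$, and so they generate $\ker N$.

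In case (ii), put $E=D^\varphi/Q$. By (2.1.1), each $P_j^\varphi$ is a fourth power modulo $Q$, so $(\frac{-E}{Q})_4=-1$. All genus characters are trivial on $\mathfrak q$, so $\mathfrak q\in2\mathcal C'$. The class $\mathfrak q$ is non-zero, since a norm $u^2-D^\varphi v^2$ of degree less than $\deg D^\varphi$ is a square. The cyclic group $\ker N$ therefore has order at least 4.

It remains to show that $\mathfrak q\notin4\mathcal C'$. For this we prove that $\chi_Q(x)=-1$ whenever $2x=\mathfrak q$.

Represent $x$ by an integral ideal $\mathfrak z$ that is prime to $D^\varphi$ and not divisible by any non-constant polynomial. Let $z$ be its monic norm. Then $\mathfrak q\mathfrak z^2=(u+v\sqrt{D^\varphi})$ with $u,v$ coprime, and $u^2-D^\varphi v^2=cQz^2$ for a constant $c$. As $\deg D^\varphi$ is odd and $\deg Q$ is even, $c$ is a square, and we may take $c=1$. Writing $u=Qw$, we get
$$Qw^2-Ev^2=z^2 .$$
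So $Q$ is a non-zero square modulo every prime factor of $v$, and reciprocity gives $(\frac vQ)=1$. Now reduce the equation modulo $Q$ and take quartic symbols:
$$\chi_Q(x)=\Big(\frac zQ\Big)=\Big(\frac{-E}Q\Big)_4\Big(\frac vQ\Big)=-1.\qquad\square$$

**(2.3) Lemma.** *Let $\varphi$ have shape* (b) *and monodromy group $S_m$. Suppose that $t\geq1$ and $\mathcal C\cong\bigoplus_{j=1}^t\mathbf Z/2^{r_j}$ with all $r_j\ge2$. Then $\mathcal C'\cong\bigoplus_{j=1}^t\mathbf Z/2^{r_j+1}$.*

*Proof.* The place $P_1$ of $K_1$ ramifies in $L$, but not in the normal closure of $K/K_1$. So the normal closure of $L'/L$ also has group $S_m$. As $m>2$, no quadratic extension of $L$ lies in $L'$. This has two consequences.

First, $N$ is onto. Otherwise some character of order 2 of $\mathcal C$ would kill $N\mathcal C'$. Viewed as a character of $\mathrm{Pic}(L)$ that is trivial on $\infty$, it would kill all norms from $\mathrm{Pic}(L')$. Its class field would then be a quadratic extension of $L$ inside $L'$.

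Second, $i$ is injective. Suppose it kills an element of order 2. That element is represented by a divisor $\mathfrak d$ of degree zero; for type II this holds because it lies in $2\mathcal C$. Write $2\mathfrak d=\mathrm{div}(a)$ with $a\in L$, and let the conorm of $\mathfrak d$ be $\mathrm{div}(b)$ with $b\in L'$. Then $b^2/a$ is constant, so $b^2\in L$ and hence $b\in L$. Thus $\mathfrak d$ is principal, a contradiction.

Both groups have rank $t$, so $N$ induces an isomorphism $\mathcal C'/2\mathcal C'\to\mathcal C/2\mathcal C$. Since $N(i\mathcal C)=m\mathcal C=2\mathcal C$, it follows that $i\mathcal C\subseteq2\mathcal C'$.

The surjection $2\mathcal C'/4\mathcal C'\to2\mathcal C/4\mathcal C$ has source of dimension at most $t$ and target of dimension $t$, so it is bijective too. Therefore $i\mathcal C$ maps onto $2\mathcal C'/4\mathcal C'$, which gives $i\mathcal C=2\mathcal C'$. So $\mathcal C'$ has rank $t$ and $2\mathcal C'\cong\mathcal C$. $\square$

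## 3. Proof of theorem 1

(3.1) A *condition* is a triple $\mathfrak c=(\Omega,B,g)$, where

- $\Omega/K$ is a finite Galois extension;
- $B$ is a finite set of primes whose degrees are distinct prime numbers;
- $g$ lies in the normal subgroup of $\mathrm{Gal}(\Omega/K)$ generated by the inertia groups above $B$.

A prime $P\ne T$ *satisfies* $\mathfrak c$ if it is unramified in $\Omega$ and its Frobenius class contains $g$. We call $\mathfrak c$ *mild* if $T$ has ramification index at most 2 in $\Omega$. The following proposition is proved in section 5.

**(3.2) Proposition.** *Let $\mathfrak c=(\Omega,B,g)$ be a condition. Let $F=1/T$ or $F=TS/(T+1)^2$. Here $S$ is monic and cube-free of even degree, and its prime factors are unramified in $\Omega$ and lie outside $B\cup\{T,T+1\}$. Then there are a polynomial $f$ of odd degree $>1$, prime to the numerator and denominator of $F$, and a condition $\mathfrak c_1=(\Omega_1,B_1,g_1)$ such that:*

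*(i) $\varphi=Ff^2$ has monodromy group $S_m$;*

*(ii) every prime $P$ satisfying $\mathfrak c_1$ is inert, and $P^\varphi$ satisfies $\mathfrak c$;*

*(iii) $\Omega_1$ contains the constant field of $\Omega$;*

*(iv) if $F=1/T$, or if $\mathfrak c$ is mild, then $\mathfrak c_1$ is mild.*

**(3.3) Lemma.** *A mild condition is satisfied by infinitely many primes $Q$ with $4\mid\deg Q$ and $(\frac TQ)_4=-1$.*

*Proof.* The Galois extension $M=\mathbf F_{q^4}(\sqrt[4]T)$ of $K$ is unramified at $B$. Lift $g$ to a product $\hat g$ of inertia elements above $B$ in $\mathrm{Gal}(\Omega M/K)$. Then $\hat g$ is trivial on $M$.

An inertia group at $T$ in $\Omega M$ is a 2-group, so it is tame and cyclic. Let $\iota$ be a generator. Then $\iota^2$ is trivial on $\Omega$ and on $\mathbf F_{q^4}$, and it sends $\sqrt[4]T$ to $-\sqrt[4]T$. Take the primes with Frobenius $\iota^2\hat g$. $\square$

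(3.4) Write $G=\bigoplus_{j=1}^s(\mathbf Z/2^j)^{a_j}$ with $a_s>0$. We build $G$ from the zero group by three kinds of step:

- a *4-step* adjoins one factor $\mathbf Z/4$;
- a *doubling* doubles the order of every cyclic factor;
- a *2-step* adjoins $(\mathbf Z/2)^{a_1}$.

For $j=s,s-1,\dots,3$ in turn, make $a_j$ 4-steps followed by one doubling. Then make $a_2$ 4-steps. Finally, if $a_1>0$, make the 2-step. Number all these steps $1,\dots,\ell$.

*The backward pass.* If $a_1=a_2=0$, let $\Omega$ be the field given in the theorem. Otherwise let $\Omega=K$. Put $\mathfrak c^{(\ell)}=(\Omega,\emptyset,1)$. For $j=\ell,\dots,1$, apply (3.2) to $\mathfrak c^{(j)}$ to obtain a substitution $\varphi_j$ and a condition $\mathfrak c^{(j-1)}$. The function $F$ depends on step $j$.

- For a doubling, take $F=1/T$.
- For a 4-step, take $S=Q$, with $Q$ a prime of large degree given by (3.3) for $\mathfrak c^{(j)}$.
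- For the 2-step, take $S=Q_1\cdots Q_{a_1}$, with primes of even degree as in (2.2)(i). They can be chosen one after another by Chebotarev's theorem. They satisfy $\mathfrak c^{(j)}$, because here $j=\ell$ and $\Omega=K$.

Lemma (3.3) is applicable at every 4-step. Indeed, either $\Omega=K$, or step $\ell$ is a doubling. By (3.2)(iv), all the conditions are mild in the first case, and all those with $j<\ell$ are mild in the second.

*The forward pass.* Put $D_0=T$ and $D_j=D_{j-1}^{\varphi_j}$. By induction and (3.2)(ii), the prime factors of $D_j$ other than $T$ all satisfy $\mathfrak c^{(j)}$. For $j<\ell$ they are therefore inert for $\varphi_{j+1}$, so $D_{j+1}$ is defined.

We have $\mathcal C(D_0)=0$. By (2.2) and (2.3), the group $\mathcal C(D_j)$ arises from $\mathcal C(D_{j-1})$ by step $j$. Note that doublings are applied only to non-zero groups without a factor $\mathbf Z/2$, as (2.3) requires. Hence $\mathcal C(D_\ell)\cong G$, and the prime factors of $D_\ell/T$ split completely in $\Omega$.

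The primes chosen for step 1 can have arbitrarily large degree, so we obtain infinitely many $D_\ell$. $\square$

## 4. Proof of theorem 2

Lemma (2.3) covers type II, so what we need is a starting prime with $\mathcal C(eP)\cong\mathbf Z/4$. The next criterion uses Artin's ambiguous ideal. Cornelissen [3, §3] made a computation of this kind for primes of a special form. By $\mathrm{Res}$ we mean the resultant of two binary forms of the same degree.

**(4.1) Lemma.** *Let $P$ be a prime of degree $2n$, with $4\mid n$. Let $U+V\sqrt e$, with $U,V\in\mathbf F_q[T]$, be an irreducible factor of $P$ over $\mathbf F_{q^2}$. View $U$ and $V$ as forms of degree $n$. Then $\mathcal C(eP)$ has order 4 if and only if $\mathrm{Res}(U,V)$ is a non-square in $\mathbf F_q$.*

*Proof.* Scaling or conjugating the factor changes $(U,V)$ by a matrix in $\mathrm{GL}_2(\mathbf F_q)$. This multiplies the resultant by the $n$-th power of the determinant, which is a square. So we may assume that $U^2-eV^2=eP$. Then $U$ and $V$ are coprime, and $\deg V=n$ because $e$ is a non-square.

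Put $y=\sqrt{eP}$, $\mathfrak a=(V,U+y)$ and $\bar{\mathfrak a}=(V,U-y)$. These ideals are coprime, both have residue ring $\mathbf F_q[T]/(V)$, and their product is $(V)$. As $U+y$ has norm $eV^2$, we get
$$\mathrm{div}(U+y)=2\mathfrak d,\qquad \mathfrak d=\mathfrak a-\tfrac n2\infty.$$
The divisor $\mathfrak d$ is not principal. Indeed, a generator of $\mathfrak a$ would have a norm of degree $n<2n$. It would then be a polynomial in $T$, which would force $\mathfrak a=\bar{\mathfrak a}$.

It follows that $L(\sqrt{U+y})/L$ is an unramified quadratic extension and is not constant. Its Artin character $\psi$ is therefore non-trivial on $\mathrm{Pic}^0(L)$. The 2-part of $\mathrm{Pic}^0(L)$ is cyclic, and $\mathfrak d$ is its element of order 2. So this 2-part has order 2, that is, $\mathcal C(eP)$ has order 4, exactly when $\psi(\mathfrak d)=-1$.

Now $\mathfrak d\sim\bar{\mathfrak a}-\frac n2\infty$, the integer $n/2$ is even, and $U+y\equiv2U\bmod\bar{\mathfrak a}$. Hence $\psi(\mathfrak d)$ is the Jacobi symbol $(\frac{2U}{V})$. Since $n$ is even, this is the quadratic character of $\mathrm{Res}(U,V)$. $\square$

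The next proposition is also proved in section 5.

**(4.2) Proposition.** *Let $\mathfrak c=(\Omega,B,g)$ be a condition with $\mathbf F_{q^4}\subset\Omega$. There is a separable $\varphi=C_1/C_2$ of degree $m\equiv0\bmod4$, with $\varphi(\infty)=0$, such that:*

*(i) the resultant of $C_1$ and $C_2$, as forms of degree $m$, is a non-square in $\mathbf F_q$;*

*(ii) there are infinitely many inert primes $P_0$ of degree $\equiv2\bmod4$ for which $P_0^\varphi$ satisfies $\mathfrak c$.*

(4.3) To prove theorem 2, enlarge $\Omega$ so that it contains $\mathbf F_{q^4}$. Starting from $(\Omega,\emptyset,1)$, apply (3.2) with $F=1/T$ a total of $r-2$ times. Apply (4.2) to the resulting condition, and let $P=P_0^\varphi$.

Let $U_0+V_0\sqrt e$ be an irreducible factor of $P_0$ over $\mathbf F_{q^2}$. Its degree $n_0$ is odd. Viewing $U_0$ and $V_0$ as forms of degree $n_0$, we may take $U=U_0(C_1,C_2)$ and $V=V_0(C_1,C_2)$ in (4.1), with $n=mn_0$. The composition formula for resultants gives
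$$\mathrm{Res}(U,V)=\mathrm{Res}(U_0,V_0)^m\,\mathrm{Res}(C_1,C_2)^{n_0^2}.$$
This is a non-square, so $\mathcal C(eP)\cong\mathbf Z/4$.

Now apply to $P$ the $r-2$ substitutions from (3.2), in the reverse of the order in which they were chosen. By (3.2)(ii), we end with a prime that splits completely in $\Omega$. By (2.3), its group is $\mathbf Z/2^r$. There are infinitely many choices of $P_0$, which proves the theorem. $\square$

## 5. Construction of the substitutions

(5.1) Fix a condition $(\Omega,B,g)$. Choose a prime $\gamma$, unramified in $\Omega$, whose degree is a prime number different from the degrees in $B$. Call a place of $K$ *special* for $\varphi$ if it lies in $B$, ramifies in $\Omega$, or is ramified over $K_1=\mathbf F_q(\varphi)$. Write $\varphi(\beta)$ for the place of $K_1$ below a place $\beta$. We say that $\varphi$ is *adapted* if:

- **(A1)** its ramification index is 2 at $\gamma$, and 1 at each $\beta\in B$;
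- **(A2)** for each $\beta\in B\cup\{\gamma\}$, the place $\varphi(\beta)$ has the same degree as $\beta$, and $\beta$ is the only special place above it;
- **(A3)** its monodromy group is $S_m$.

Properties (A1) and (A2) already imply that inertia at $\varphi(\gamma)$ gives a transposition in the monodromy group.

Let $\Omega_1$ be the normal closure of $\Omega/K_1$ and let $\Gamma_1=\mathrm{Gal}(\Omega_1/K_1)$. Put $B_1=\varphi(B\cup\{\gamma\})$, and let $H\subseteq\Gamma_1$ be the normal subgroup generated by the inertia groups above $B_1$.

**(5.2) Lemma.** *Let $\varphi$ be adapted. Let $\sigma=1$, or let $\sigma\in\Gamma_1$ belong to a decomposition group at a place of $K_1$ above which all places of $K$ split completely in $\Omega$. Then $H\sigma$ contains an element $g_1$ with the following property. Every place of $K_1$ that is unramified in $\Omega_1$ and has Frobenius $g_1$ is inert in $K$, and the place above it has Frobenius $g$ in $\Omega$, up to conjugacy.*

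*Proof.* Let $X$ be the set of $K_1$-embeddings $\Omega\to\Omega_1$, and let $x_0$ be the inclusion. The group $\Gamma_1$ acts faithfully on $X$ from the left. The group $\Gamma=\mathrm{Gal}(\Omega/K)$ acts freely from the right, and the two actions commute. We call the $m$ orbits of $\Gamma$ *sheets*. By (A3), $\Gamma_1$ permutes them as $S_m$. A *section* is a subset of $X$ that meets each sheet once.

*Inertia at $\varphi(\gamma)$.* The orbit lengths of an inertia group on $X$ are ramification indices of $\Omega/K_1$. By (A1) and (A2), an inertia group at $\varphi(\gamma)$ therefore contains an involution that exchanges two sheets and fixes all other sheets pointwise. By conjugation, $H$ contains such an involution for each pair of sheets.

*Inertia at $\varphi(\beta)$ for $\beta\in B$.* Take a place of $\Omega_1$ above $\beta$. Its inertia group over $K_1$ preserves every sheet, and it maps onto the corresponding inertia group in $\Gamma$. By (A1) and (A2), it acts trivially on all sheets other than $x_0\Gamma$. Since $g$ is a product of inertia elements above $B$, there is a $\tilde g\in H$ with $\tilde gx_0=x_0g$ that acts trivially on the other sheets.

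*The element $\sigma$ preserves a section.* This is clear if $\sigma=1$. Otherwise, suppose that $\sigma^jx=x\delta$ with $\delta\in\Gamma$. Then $\delta$ lies in a decomposition group at a completely split place, so $\delta=1$. Hence each $\sigma$-orbit in $X$ meets each sheet at most once. Choose one orbit for each cycle of $\sigma$ on the sheets.

*Joining cycles.* Suppose that $\rho\in H\sigma$ preserves a section and has more than one cycle on the sheets. Take points $x,x'$ of the section in different cycles. Let $\tau\in H$ be an involution as above that exchanges their sheets, say $\tau x=x'\delta$. On the cycle containing $x'$, replace the section by its right translate by $\delta$. The new section is stable under both $\rho$ and $\tau$, and $\tau\rho$ has one cycle fewer than $\rho$.

Repeating this, we reach an element $\rho\in H\sigma$ that preserves a section and is an $m$-cycle on the sheets. Then $\rho^m=1$. Put $g_1=\rho\tilde g$. It is an $m$-cycle on the sheets, and $g_1^mx_0=x_0g$. So a place with Frobenius $g_1$ is inert in $K$, and its Frobenius over $K$, namely $g_1^m$, restricts to $g$ on $\Omega$. $\square$

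(5.3) *Choice of values.* We obtain (A2) as follows. Let $\Sigma\supseteq B\cup\{\gamma\}$ be a finite set of primes. Suppose that the residues of $\varphi$ at the primes $\pi\in\Sigma$ can be chosen independently, each from a set of at least $(q^{\deg\pi}-1)/2$ non-zero values.

For $\beta\in B\cup\{\gamma\}$ this number exceeds $q-1$, so we can choose a value outside $\mathbf F_q$. Then $\varphi(\beta)$ has the same prime degree as $\beta$. In particular, these places $\varphi(\beta)$ are distinct.

Let $\pi$ be another prime of $\Sigma$, of degree $n$. The number of values that would put $\pi$ above one of the $\varphi(\beta)$ is at most the sum of the prime divisors of $n$. This sum is 0 for $n=1$, and it is at most $n<(q^n-1)/2$ for $n\ge2$. So these values can be avoided.

With these choices, (A2) holds provided that every special place outside $\Sigma$ is a zero or a pole of $\varphi$.

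(5.4) *Proof of proposition (3.2).* Let $Z$ be the product of the primes at which $F$ has a zero or a pole, and take $\gamma\nmid Z$. For a polynomial $f$, define the polynomial
$$W(f)=Z\,(2f'+fF'/F),\qquad\text{so that}\qquad (Ff^2)'=Ff\,W(f)/Z .$$
The function $Y=Z^pF^{(p-1)/2}$ is a polynomial with the same prime factors as $Z$. Since $2Y'/Y=-F'/F$, we have $W(Yb^p)=0$ for every polynomial $b$.

Choose a polynomial $f_0$ with
$$f_0\equiv1\bmod Z,\qquad f_0\equiv\beta\bmod\beta^2\quad(\beta\in B),\qquad f_0\equiv\gamma^2\bmod\gamma^3 .$$
Then $W=W(f_0)$ is prime to every $\beta\in B$, and it is divisible by $\gamma$ exactly once. Let $\Sigma$ be the set of primes that do not divide $Z$ and that lie in $B$, divide $W$ or ramify in $\Omega$. Put
$$f=f_0+Yb^p,\qquad\varphi=Ff^2.$$
Then $W(f)=W$ and $f\equiv1\bmod Z$, whatever $b$ is.

By varying $b$ we can give $f$ arbitrary non-zero residues at the primes of $\Sigma$. The residue of $\varphi$ at each of them then runs through a coset of the squares. Choose these residues as in (5.3). Choose $\deg b$ large, and of the parity that makes $\deg f$ odd.

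The formula for $\varphi'$ gives (A1). It also shows that each special place outside $\Sigma$ is a zero or a pole of $\varphi$, which gives (A2).

For (A3), note that $\varphi$ has exactly two poles over $\overline{\mathbf F}_q$. Their orders are $1$ and $m-1$, or $2$ and $m-2$ with $m$ odd, so they are coprime. Suppose that $\varphi=\varphi_a\circ\varphi_b$. If $\varphi_a$ has one pole, then $\deg\varphi_a$ divides both orders. If it has two, then $\deg\varphi_b$ divides both. So $\varphi$ is indecomposable, and by Lüroth's theorem its monodromy group is primitive. A primitive group containing a transposition is $S_m$ [17, Theorem 13.3].

Thus $\varphi$ is adapted. Lemma (5.2) with $\sigma=1$ gives a condition $(\Omega_1,B_1,g_1)$ over $K_1\cong K$, for which (i)–(iii) hold.

For (iv), a repeated prime factor of $f$ would divide $W$, but $f$ is prime to $Z$ and to $\Sigma$. So $f$ is squarefree, and its prime factors are unramified in $\Omega$. Under either hypothesis of (iv), every place of $\Omega$ above $\varphi=0$ thus has ramification index at most 2 over $K_1$. An inertia group of $\Omega_1/K_1$ at this place is then killed by 2. It is tame, hence cyclic, so it has order at most 2. $\square$

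(5.5) *Proof of proposition (4.2).* Choose distinct primes $Q,R\notin B$ that split completely in $\Omega$. Their degrees are divisible by 4. Take $\gamma$ with $\deg\gamma>2\deg Q$. Choose a polynomial $f_0$ that is a non-square modulo $Q$ and satisfies
$$f_0\equiv\beta\bmod\beta^2\quad(\beta\in B),\qquad f_0\equiv\gamma^2\bmod\gamma^3.$$
Put $W=f_0'Q-f_0Q'$. It is prime to every $\beta\in B$, and it is divisible by $\gamma$ exactly once.

For a large even integer $k$ and a polynomial $b$ of degree $k\deg R-1$, put
$$\varphi=\frac{C_1}{C_2}=\frac{f_0+Qb^p}{QR^{pk}},\qquad\text{so that}\qquad\varphi'=\frac{W}{Q^2R^{pk}}.$$
Let $\Sigma$ be the set of primes other than $Q$ and $R$ that lie in $B$, divide $W$ or ramify in $\Omega$. Neither $W$ nor $\Sigma$ depends on $k$. So for large $k$ we can choose $b$ such that $R\nmid C_1$ and the residues of $\varphi$ on $\Sigma$ are as in (5.3).

Then $m=\deg Q+pk\deg R$ is divisible by 4, and $\varphi$ has a zero of order $p$ at infinity. Properties (A1) and (A2) hold as before. The quadratic character of $\mathrm{Res}(C_1,C_2)$ is
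$$\Big(\frac{C_1}{Q}\Big)\Big(\frac{C_1}{R}\Big)^{pk}=-1,$$
which is (i).

We turn to (A3). The transpositions in the monodromy group generate a normal subgroup. Its orbits form a system of blocks, which defines a field $K_1\subseteq K_2\subseteq K$. A transitive group generated by transpositions is $S_m$, so it suffices to show that $K_2=K_1$. Put $d=[K:K_2]$.

The place $\varphi(\gamma)$ is unramified in $K_2$, so $\gamma$ is ramified over $K_2$. Hurwitz's formula gives $2d-2\ge\deg\gamma$, and hence $d>\deg Q$.

Let $y$ be the place of $K_2$ below $Q$. Since $Q$ is unramified over $K_1$ and $d>\deg Q$, there is a second place above $y$, and it can only be $R$. So $y$ is the only pole of $\varphi$ in $K_2$, and it is a simple pole. Thus $[K_2:K_1]=\deg y\le\deg Q$.

Suppose that $K_2\neq K_1$. By Hurwitz's formula, some place $y'\ne y$ of $K_2$ is ramified over $K_1$. The places of $K$ above $y'$ are ramified over $K_1$ and are not poles of $\varphi$. Each of them is therefore either the infinite place, with index $p$, or a prime $\pi\mid W$, with index at most $\mathrm{ord}_\pi W+1$. Hence $d\le2\deg W+p$, and
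$$m\le(2\deg W+p)\deg Q.$$
This fails for large $k$, so (A3) holds.

The poles $Q$ and $R$ of $\varphi$ split completely in $\Omega$. So in (5.2) we may take for $\sigma$ an element of a decomposition group at $\varphi=\infty$ that induces $x\mapsto x^{q^2}$ on the residue field. The group $H$ acts trivially on constants, so $g_1$ acts on $\mathbf F_{q^4}$ by $x\mapsto x^{q^2}$. The infinitely many primes with Frobenius $g_1$ therefore have degree $\equiv2\bmod4$. This is (ii). $\square$

## 6. Proof of the corollaries

(6.1) *Proof of corollary 1.* For $D$ as in theorem 1, the Jacobian of $y^2=D$ has $J(\mathbf F_q)[2^\infty]=\mathcal C(D)$ by (1.2). This gives the first statement.

For the second, run (3.4) with $\Omega=K$, and end with a 2-step even if $a_1=0$. In that step, require in addition that every $Q_j(1)$ be a square, and take $S=(T-1)^2Q_1\cdots Q_{a_1}$. The last substitution $\varphi$ still has shape (a), and now $\varphi(1)=0$.

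Let $D=TP_1\cdots P_t$ be the discriminant before this step. The group $\mathcal C(D)$ has no factor $\mathbf Z/2$, so the ramified prime above $T$ lies in $2\mathcal C(D)$. By (1.2), each $P_j(0)$ is a square. Then (2.1.1) shows that $D^\varphi(1)$ is a non-zero square. So $T-1$ splits in $L'$ into two places $v_+$ and $v_-$ of degree one.

Both lie over the same place of $L$, so $v_+-v_-$ has norm zero. It is also equivalent to $2(v_+-\infty')$. Its 2-primary component therefore lies in $\ker N\cap2\mathcal C'=2\ker N$, which is zero by (2.2)(i).

Now move $T=1$ to infinity. Then $L'$ becomes a real quadratic extension with ideal class group $\mathrm{Pic}^0(L')/\langle v_+-v_-\rangle$. The 2-part of this group is $G$. As in (3.4), the genus can be made arbitrarily large. $\square$

(6.2) *Proof of corollary 2.* Governing fields exist for multiplier $e$ and $r\le2$ by [3, Theorem 1]. They exist for multiplier $T$ and $r\le3$ by [16, Theorem 1.2].

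Let $\Omega/K$ be any finite Galois extension. For $r\ge3$, theorem 2 gives infinitely many completely split primes with $\mathcal C(eP)\cong\mathbf Z/4$, and infinitely many with $\mathcal C(eP)\cong\mathbf Z/2^r$. For $r\ge4$, theorem 1 does the same for $\mathcal C(TP)$, with the groups $\mathbf Z/8$ and $\mathbf Z/2^r$. In each case the two sets of primes have the same Frobenius in $\Omega$ and different $2^r$-ranks. $\square$
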